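\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmks}[theo]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Exp{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\eps{\varepsilon}
\def\re{{\mathrm e}}
\def\ri{{\mathrm i}}

\title{Recurrence, excursions and centre of mass for general Markov chains with drift $O(1/|x|)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniformly elliptic, finite-range Markov chains on $\Z^d$, $d\geq2$, whose mean drift at $x$ is $O(1/|x|)$. We assume no reversibility, no symmetry, and no convergence of the rescaled drift or of the covariance. Every such chain has a unique invariant measure, up to a factor. Let $w(m)$ be the mass of the sphere of radius $m$. We prove that the chain is recurrent if and only if $\sum_m 1/w(m)=\infty$, and that this criterion fails under any drift bound of larger order. We then compare excursions with those of the birth-and-death chain with conductances $w(m)$: every nonnegative additive functional of the distance from the origin has the same tail for the two chains, up to constants independent of the functional. This decides exactly which passage-time moments are finite. Finally we extend Grill's theorem on the centre of mass. If $w(m)=m^{-r+o(1)}$, the centre of mass converges for $r>2$ and tends to infinity, with an explicit exponent, for $r<2$. The latter range includes positive-recurrent chains.
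\end{abstract}

\section{Introduction}

A standard way to analyse a Markov chain $X$ on $\Z^d$ is to observe its distance from the origin. If the drift of $X$ is $O(1/|x|)$, the increment of $|X|$ from $x$ has mean $\mu_1(x)=O(1/|x|)$ and second moment $\mu_2(x)$ of order one. This is the critical regime identified by Lamperti \cite{lamp1,lamp3}, and the relevant local parameter is
\begin{equation}\label{rdef}
r(x):=-2|x|\mu_1(x)/\mu_2(x).
\end{equation}
When $r(x)$ tends to a limit $r$, the chain is transient for $r<-1$, recurrent for $r>-1$, and positive-recurrent for $r>1$. A detailed theory has been built on hypotheses of this kind, covering the boundary cases \cite{mai}, passage-time moments \cite{aim} and stationary tails \cite{mp}; see also the monograph \cite{dkw}.

Our starting point is the paper of Hryniv, Menshikov and Wade \cite{hmw}. Assuming that $|x|\mu_1(x)$ and $\mu_2(x)$ converge, at a logarithmic rate, they find the tails of the maximum, the duration and the power sums of an excursion up to logarithmic factors. Two aims lie behind their work. One is to carry over to general processes what explicit calculation reveals about nearest-neighbour walks on the half-line, such as the Bessel-like walks of polymer theory \cite{alexander}. The other is to understand, beyond simple random walk, Grill's theorem \cite{grill} that the centre of mass of the path is transient when $d\geq2$.

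In two or more dimensions, convergence of $r(x)$ is exceptional. The parameter may depend on the direction of $x$, as in the recurrent zero-drift walks of \cite{pps}, or fluctuate from one site to the next. One can replace it by its extreme values on spheres, as in the tests of Khas'minskii and Bhattacharya for diffusions \cite{khas,bhat}, but this leaves a gap between the conditions for recurrence and for transience.

We show that the reduction to one dimension is nevertheless valid for every uniformly elliptic, finite-range chain with drift $O(1/|x|)$. The correct one-dimensional model is the birth-and-death chain whose conductances $w(m)$ are the masses that the invariant measure of $X$ gives to spheres. The two chains have the same recurrence type (Theorem \ref{recthm}). All their nonnegative radial excursion sums have equivalent tails, with one constant for all functionals (Theorem \ref{compthm}). In terms of local characteristics, Lamperti's test becomes necessary and sufficient once $r(x)$ is averaged against the invariant measure (Theorem \ref{avthm}).

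For the centre of mass $G_t=t^{-1}\sum_{i<t}X_i$, radial information gives only an upper bound, because the vectors $X_i$ may cancel. Lo and Wade \cite{lw} extended Grill's theorem to centred lattice random walks with finite variance, by a local limit theorem that uses independence of the increments. We prove an anti-concentration estimate valid for all chains in our class. It shows that the phase transition for $G_t$ occurs at $r=2$, inside the positive-recurrent phase (Theorem \ref{gthm}).

The closest earlier work on the recurrence criterion is as follows. For reversible chains, sufficiency of $\sum 1/w(m)=\infty$ is essentially the test of Nash-Williams \cite{nw}. Harnack inequalities on annuli are an established route to sharp estimates in terms of volume in the reversible setting; see \cite{gs}. Without reversibility, sufficient conditions for recurrence in terms of an invariant measure are given by Gaudilli\`ere and Landim \cite{gl} and by Gim and Trutnau \cite{gt}. They involve additional control of the antisymmetric part of the generator, which in our setting need not be small. For chains with symmetric increments, and hence zero drift, the criterion can be read off from Mustapha's Gaussian bounds \cite{mus}, which follow work of Escauriaza \cite{esc}. Walks on strips of bounded width were reduced to a one-dimensional potential by Bolthausen and Goldsheid \cite{bg}; see also \cite{dg}. We know of no earlier necessary and sufficient volume criterion, or uniform comparison of excursions, for the class considered here.

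We observe the chain on spheres of geometrically growing radii, which gives a process resembling a walk on a strip. The Harnack inequality of Kuo and Trudinger \cite{kt} implies that this coarse chain has the capacities of a series network, up to constants. Kac's moment formula then transfers all moments of excursion sums, conditionally on the height of the excursion, and these moments control the tails. Unlike \cite{hmw}, we need bounded jumps and the Markov property.

Section \ref{sec:results} describes the model and states the main results, and Section \ref{sec:appl} gives applications. The corresponding proofs are in Sections \ref{sec:proofs} and \ref{sec:proofs2}.

\section{Main results}\label{sec:results}

\subsection{Description of the model}

Let $d\geq2$ and let $X=(X_t)_{t\geq0}$ be a time-homogeneous Markov chain on $\Z^d$ with transition probabilities $P(x,y)$. Write $\Pr_x$ for its law started from $x$, and $\Pr:=\Pr_0$. Let $|\cdot|$ be the Euclidean norm and $\mu(x):=\Exp_x[X_1-x]$ the drift. Except in Proposition \ref{sharp}, we always assume the following.
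\begin{itemize}
\item[(A1)] There are a finite set $\Gamma\subset\Z^d$, containing the $2d$ unit vectors, and $\kappa>0$ such that, for all $x$, $P(x,x+z)\geq\kappa$ if $z\in\Gamma$ and $P(x,x+z)=0$ otherwise.
\item[(A2)] There is $K<\infty$ such that $|\mu(x)|\leq K/(1+|x|)$ for all $x$.
\end{itemize}
The constant $K$ may be arbitrarily large. Unless we say otherwise, $c$ and $C$ denote positive constants depending only on $d,\Gamma,\kappa,K$, and $u\asymp v$ means $cv\leq u\leq Cv$.

For integers $m\geq0$ let $\cS_m:=\{x\in\Z^d:m\leq|x|<m+1\}$. An \emph{invariant measure} is a function $\pi:\Z^d\to[0,\infty)$ with $\pi P=\pi$. The next result holds in the transient case too.

\begin{proposition}\label{invprop}
There is exactly one invariant measure $\pi$ with $\pi(0)=1$. The numbers
\[ w(m):=\pi(\cS_m) \]
are positive, and $w(m)\asymp w(n)$ whenever $m\leq n\leq 2m+1$.
\end{proposition}

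Let $Y$ be the birth-and-death chain on $\{0,1,\ldots\}$ with conductance $w(m)$ between $m$ and $m+1$, started at $0$. Thus $Y$ steps from $0$ to $1$, and from $m\geq1$ it steps up with probability $w(m)/(w(m-1)+w(m))$ and otherwise down. Its scale function is
\[ s(n):=\sum_{m=0}^{n-1}\frac1{w(m)}. \]
Let $\eta:=\min\{t\geq1:X_t=0\}$, which may be infinite, and $M:=\sup_{t<\eta}|X_t|$. A tilde denotes the corresponding quantity for $Y$.

\subsection{Recurrence classification}

\begin{theo}\label{recthm}
For $n\geq1$, $\Pr[M\geq n]\asymp1/s(n)$. In particular, $X$ is recurrent if and only if
\begin{equation}\label{crit}
\sum_{m\geq0}\frac1{w(m)}=\infty .
\end{equation}
\end{theo}

As for any irreducible chain, $X$ is positive-recurrent if and only if $\sum_m w(m)<\infty$.

The next result expresses $w$ through the local parameter (\ref{rdef}), in which $\mu_j(x):=\Exp_x[(|X_1|-|x|)^j]$. For $i\geq1$ let $J_i:=[i^3,(i+1)^3)$, and set
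\[ \bar r(a):=\frac{\sum_{|x|\in J_i}\pi(x)\mu_2(x)r(x)}{\sum_{|x|\in J_i}\pi(x)\mu_2(x)}\qquad\text{for }a\in J_i . \]

\begin{theo}\label{avthm}
For $m\geq1$,
\[ w(m)\asymp\exp\Big(-\int_1^m\frac{\bar r(a)}a\,{\rm d}a\Big). \]
\end{theo}

In general $\pi$ is not explicit. However, $\bar r$ involves only the relative weights of sites within a thin annulus, and any bounds on $r(x)$ pass to $\bar r$.

The order of the drift in (A2) is the largest for which the criterion (\ref{crit}) is valid.

\begin{proposition}\label{sharp}
Let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a recurrent chain satisfying (A1), with $|\mu(x)|=O(\phi(|x|)/(1+|x|))$, for which $\sum_m1/w(m)<\infty$.
\end{proposition}

\subsection{Single-excursion sums}

For $f:\N\to[0,\infty)$, where $\N:=\{1,2,\ldots\}$, define
\[ \xi_f:=\sum_{0<t<\eta}f(\lfloor|X_t|\rfloor),\qquad \tilde\xi_f:=\sum_{0<t<\tilde\eta}f(Y_t). \]
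The following is our main result.

\begin{theo}\label{compthm}
There is $C=C(d,\Gamma,\kappa,K)$ such that, for every $f:\N\to[0,\infty)$ and every $u\geq0$,
\[ C^{-1}\,\Pr[\tilde\xi_f>Cu,\ \tilde\eta<\infty]\leq\Pr[\xi_f>u,\ \eta<\infty]\leq C\,\Pr[\tilde\xi_f>u/C,\ \tilde\eta<\infty]. \]
The same inequalities hold with $\eta=\infty$ and $\tilde\eta=\infty$ in place of $\eta<\infty$ and $\tilde\eta<\infty$.
\end{theo}

\begin{cor}\label{momcor}
For $\beta>0$ and $f:\N\to[0,\infty)$,
\[ \Exp[\xi_f^\beta;\,\eta<\infty]\asymp\sum_{n\geq1}\Big(\frac1{s(n)}-\frac1{s(n+1)}\Big)\bigg(\sum_{m=1}^nf(m)w(m)s(m)\Big(1-\frac{s(m)}{s(n+1)}\Big)\bigg)^{\beta}, \]
where the constants may depend on $\beta$ but not on $f$.
\end{cor}

\begin{rmks}
(a) No regularity or monotonicity of $f$ is required. The choices $f\equiv1$ and $f(m)=m^\alpha$ give $\eta-1$ and the excursion sums of \cite{hmw}. Indicators give the occupation time of any union of spheres.

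(b) With $f\equiv1$, Corollary \ref{momcor} is a necessary and sufficient condition for finiteness of each passage-time moment, boundary cases included.
\end{rmks}

\subsection{Running maximum and path integrals}

For fixed $r\in\R$ write $\gamma(\alpha):=\max\{\alpha+2,1+r\}$. The exponents in the next result were found in \cite{hmw} for $r>-1$. Here they follow from the growth rate of $w$ alone, and the transient case is included.

\begin{theo}\label{sthm}
Suppose that $w(m)=m^{-r+o(1)}$, and let $\alpha>0$. Then, a.s.,
\[ \lim_{t\to\infty}\frac{\log\max_{i\leq t}|X_i|}{\log t}=\frac1{\gamma(0)},\qquad
\lim_{t\to\infty}\frac{\log\sum_{i<t}|X_i|^\alpha}{\log t}=\frac{\gamma(\alpha)}{\gamma(0)} . \]
\end{theo}

\subsection{The centre of mass}

Let $S_t:=\sum_{i=0}^{t-1}X_i$ and $G_t:=S_t/t$. Set $\chi(r):=\frac12$ for $r\leq1$ and $\chi(r):=\frac{2-r}{1+r}$ for $1<r\leq2$.

\begin{theo}\label{gthm}
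\begin{itemize}
\item[(i)] Let $r\leq2$, and suppose that
\begin{equation}\label{onesided}
\sup_{1\leq m\leq n}\frac{m^rw(m)}{n^{r+\eps}w(n)}<\infty\qquad\text{for every }\eps>0 .
\end{equation}
Then $\liminf_{t\to\infty}\log|G_t|/\log t\geq\chi(r)$, a.s. In particular, $|G_t|\to\infty$ a.s.\ if $r<2$.
\item[(ii)] If $w(m)=m^{-r+o(1)}$ with $r\leq2$, then $\log|G_t|/\log t\to\chi(r)$, a.s.
\item[(iii)] If $\sum_m mw(m)<\infty$, then $G_t$ converges a.s.\ to a finite limit.
\end{itemize}
\end{theo}

Part (iii) is the ergodic theorem, and is included to complete the picture.

\section{Applications}\label{sec:appl}

\subsection{Centrally biased random walks}

Our first application has hypotheses that involve only the first two moments of the increments.

\begin{cor}\label{localcor}
In this statement limits are taken as $|x|\to\infty$.
\begin{itemize}
\item[(i)] If $\limsup r(x)<2$, then $|G_t|\to\infty$ a.s. If $\liminf r(x)>2$, then $G_t$ converges a.s.
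\item[(ii)] If $r(x)\to r$, then $w(m)=m^{-r+o(1)}$.
\item[(iii)] If $|r(x)-r|\leq\delta(|x|)$, with $\delta$ nonincreasing and $\int_1^\infty\delta(a)a^{-1}{\rm d}a<\infty$, then $m^rw(m)$ is bounded away from $0$ and $\infty$ for $m\geq1$.
\end{itemize}
\end{cor}

\begin{cor}\label{tailcor}
Suppose that $m^rw(m)$ is bounded away from $0$ and $\infty$ for $m\geq1$, and let $\alpha\geq0$. Then for $u\geq2$, with constants depending on the chain and on $\alpha$,
\[ \Pr\Big[\sum_{0<t<\eta}|X_t|^\alpha>u,\ \eta<\infty\Big]\asymp
\begin{cases}u^{-|1+r|/(\alpha+2)}&\text{if }r\neq-1,\\ 1/\log u&\text{if }r=-1.\end{cases} \]
\end{cor}

A \emph{centrally biased} walk has $\mu(x)=\varrho x|x|^{-2}+o(1/|x|)$ and increment covariance tending to $\sigma^2I$. Taylor's formula gives $r(x)\to1-d-2\varrho/\sigma^2$; cf.\ \cite[Section 3.2]{hmw}. Under (A1), its centre of mass therefore tends to infinity if $2\varrho/\sigma^2>-d-1$, and converges if $2\varrho/\sigma^2<-d-1$. In the window
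\[ -d-1<2\varrho/\sigma^2<-d \]
the walk is positive-recurrent but its centre of mass is transient. This is so even when the walk is invariant under $x\mapsto-x$.

\subsection{Chains with a prescribed invariant measure}

Sometimes $\pi$ is known while $r(x)$ is irregular. This happens for doubly stochastic chains, and for non-reversible chains designed to sample a given distribution. All the results of Section \ref{sec:results} are then explicit. For instance, a doubly stochastic chain satisfying (A1) and (A2) has $w(m)\asymp m^{d-1}$ for $m\geq1$. It is recurrent if and only if $d=2$, Corollary \ref{tailcor} applies with $r=1-d$, and $|G_t|=t^{1/2+o(1)}$ a.s.

More generally, Theorem \ref{compthm} shows that any two chains in our class with the same invariant measure have equivalent return-time tails. Within the class, breaking reversibility cannot improve these tails by more than constants.

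\section{Proofs of main results}\label{sec:proofs}

\subsection{Lyapunov functions and Harnack's inequality}

Let $b$ be the least integer with $b\geq\max_{z\in\Gamma}|z|$, and let $B(x,R):=\{y\in\Z^d:|y-x|<R\}$. Write $\cL u(x):=\Exp_x[u(X_1)]-u(x)$, and call $u$ \emph{harmonic} where $\cL u=0$.

For $x\neq y$ and $z\in\Gamma$,
\[ 0\leq|x+z-y|-|x-y|-\frac{z\cdot(x-y)}{|x-y|}\leq\frac{b^2}{2|x-y|}. \]
So the drift of $|X-y|$ at $x$ is at most $|\mu(x)|+b^2/|x-y|$ in absolute value. One unit step along the largest coordinate of $x-y$ increases $|x-y|$ by at least $d^{-1/2}$, and the opposite step decreases it by at least $d^{-1/2}/2$. Hence the increments of $|X-y|$ have conditional second moment at least $\kappa/d$. The same bound holds for $e\cdot X$, for any unit vector $e\in\R^d$. In particular $\mu_1(x)=O(1/|x|)$ and $\mu_2(x)\asymp1$. We apply the following lemma to these processes.

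\begin{lm}\label{oned}
Let $Z$ be a real process adapted to $({\cal F}_t)$, $\sigma$ a stopping time, and $J$ an interval of length $\ell$. Write $\Delta_t:=Z_{t+1}-Z_t$, and suppose that on $\{t<\sigma\}$,
\[ Z_t\in J,\quad|\Delta_t|\leq b,\quad\Exp[\Delta_t^2\mid{\cal F}_t]\geq v>0,\quad|\Exp[\Delta_t\mid{\cal F}_t]|\leq K'/\ell . \]
If $\ell\geq\ell_0$, then $\Exp\sigma\leq C\ell^2$. If, in addition, $\sigma$ is the exit time from $J$ and $Z_0$ is at distance at least $\ell/10$ from both ends, then $Z$ exits on each side with probability at least $c$. Here $\ell_0,c,C$ depend only on $b,v,K'$.
\end{lm}

\begin{proof}
Let the ends of $J$ be $0$ and $\ell$. Fix $\lambda>0$ with $\lambda^2v/3-\lambda K'\geq1$, and put $\ell_0:=\lambda b$. Since $\re^a\geq1+a+a^2/3$ for $|a|\leq1$, the process $\re^{\lambda Z_t/\ell}$ has drift at least $\ell^{-2}$ before time $\sigma$. It is at most $\re^{\lambda+1}$ up to time $\sigma$. Optional stopping gives $\Exp\sigma\leq\re^{\lambda+1}\ell^2$ and, under the additional hypotheses, $\re^{\lambda/10}\leq1+\re^{\lambda+1}\Pr[Z_\sigma\geq\ell]$. For the other side, consider $\ell-Z$.
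\end{proof}

We also need a bound in the opposite direction. Let $R\leq|x|/2$ and let $\sigma$ be the exit time from $B(x,R)$. In this ball $\cL|\cdot-x|^2\leq b^2+2K$. Hence, for stopping times $\tau\leq\sigma$,
\begin{equation}\label{kolm}
\Exp_x|X_\tau-x|^2\leq C\,\Exp_x\tau,\qquad\text{and so}\qquad\Pr_x[\sigma\geq cR^2]\geq1/2 .
\end{equation}

Our main external tool is the following theorem of Kuo and Trudinger \cite{kt}. See \cite[Section 2]{ms} for its formulation for random walks, and Lawler \cite{lawler} for the case of symmetric increments.

\begin{theo}\label{ktthm}
Consider a chain on $\Z^D$ satisfying (A1) and having zero drift at every site. There is $C=C(D,\Gamma,\kappa)$ such that every $u:\Z^D\to[0,\infty)$ harmonic in a ball $B(x,2R)$ satisfies $\max_{B(x,R)}u\leq C\min_{B(x,R)}u$.
\end{theo}

We absorb the drift by adding a coordinate. This is a lattice version of a classical device for elliptic equations.

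\begin{lm}\label{harnack}
There is a constant $\eps_0\in(0,1/16)$ with the following property. If $R\leq\eps_0|x_0|$ and $u:\Z^d\to[0,\infty)$ is harmonic for $X$ in $B(x_0,2R)$, then $\max_{B(x_0,R)}u\leq C\min_{B(x_0,R)}u$.
\end{lm}

\begin{proof}
We may assume $R\geq1$. The kernel $P':=(I+P)/2$ has drift $\mu/2$ and the same harmonic functions as $P$. Put $\delta(x,z):=z\cdot\mu(x)/4$ if $|z|=1$, and $\delta(x,z):=0$ otherwise. Then $\sum_z\delta(x,z)=0$ and $\sum_zz\,\delta(x,z)=\mu(x)/2$.

Let $n_0:=\lceil3R\rceil$. For $(x,n)$ in the ball of radius $2R$ about $(x_0,n_0)$ in $\Z^{d+1}$, give the step $(z,j)\in(\Gamma\cup\{0\})\times\{-1,0,1\}$ the weight
\[ \hat P_{x,n}(z,j):=\tfrac13\big(P'(x,x+z)-\delta(x,z)\big)+\tfrac12\,jn\,\delta(x,z). \]
Here $1<n<6R$, so $|n\delta(x,z)|\leq3K\eps_0$. For small $\eps_0$ all weights are therefore at least $\kappa/12$. They sum to $1$, and the mean step is zero. Outside the ball use the step law of its centre. Within the ball,
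\[ \sum_{z,j}\hat P_{x,n}(z,j)(n+j)u(x+z)=n\sum_zP'(x,x+z)u(x+z)=nu(x). \]
Apply Theorem \ref{ktthm} to $(x,n)\mapsto\max\{n,0\}u(x)$, and restrict to $n=n_0$.
\end{proof}

\subsection{Technical lemmas}

For $k\geq1$ set $R_k:=2^{k+5}db$. Define the \emph{levels}
\[ L_0:=\{0\},\qquad L_k:=\{x:R_k\leq|x|<R_k+b\},\qquad T_k:=\min\{t\geq0:X_t\in L_k\}. \]
The chain cannot cross a level without visiting it. Partition the nonnegative integers into the intervals
\[ I_0:=\{0\},\qquad I_1:=[1,\tfrac32R_1),\qquad I_k:=[\tfrac34R_k,\tfrac32R_k)\quad(k\geq2), \]
and let $A_k:=\bigcup_{m\in I_k}\cS_m$, so that $L_k\subseteq A_k$. Put $\theta_0:=T_1$ and $\theta_k:=T_{k-1}\wedge T_{k+1}$ for $k\geq1$. Started in $A_k$, the chain visits only the sets $A_j$ with $|j-k|\leq1$ before time $\theta_k$. The \emph{level chain} is the chain on $\bigcup_kL_k$ with kernel
\[ Q(x,y):=\Pr_x[X_{\theta_k}=y]\qquad(x\in L_k). \]

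\begin{lm}\label{onescale}
\begin{itemize}
\item[(i)] For $k\geq0$, $x,x'\in L_k$ and all $y$, $Q(x,y)\leq CQ(x',y)$.
\item[(ii)] For $k\geq1$ and $x\in A_k$, each of the events $\{T_{k-1}<T_{k+1}\}$, $\{T_{k+1}<T_{k-1}\}$ and $\{T_k<\theta_k\}$ has $\Pr_x$-probability at least $c$.
\item[(iii)] For $k\geq0$, $x\in A_k$ and all $m$, $\Exp_x\#\{0\leq t<\theta_k:X_t\in\cS_m\}\leq C2^k$. If also $k\geq1$ and $m\in I_k$, then $\Exp_x\#\{0<t<\theta_k:X_t\in\cS_m\}\geq c2^k$.
\end{itemize}
\end{lm}

\begin{proof}
For $k$ in any bounded range, everything follows from (A1). Indeed, the region available before time $\theta_k$ is bounded, and since $d\geq2$ any two sites of $A_k$ are joined within it by unit steps. So let $k$ be large.

The function $x\mapsto\Pr_x[\theta_k<\infty,X_{\theta_k}=y]$ is harmonic strictly between $L_{k-1}$ and $L_{k+1}$. Any two sites of $L_k$ are linked by a bounded number of overlapping balls of radius $\eps_0R_k$ centred in $L_k$. Lemma \ref{harnack} now gives (i).

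Lemma \ref{oned} for $|X|$ gives $\Exp_x\theta_k\leq C4^k$ and the first two bounds in (ii). One of these two events forces a visit to $L_k$, which gives the third bound.

For (iii), we may assume $m<R_{k+1}$. Let $\psi(a):=a^2$ for $|a|\leq2$ and $\psi(a):=4|a|-4$ otherwise. Put $u(x):=\psi(|x|-m)$ and $W:=\{x:||x|-m|<b+2\}$. By convexity of $\psi$,
\begin{equation}\label{tanaka}
\cL u(x)=\psi'(|x|-m)\mu_1(x)+e(x),
\end{equation}
where $0\leq e\leq b^2$, $e=0$ outside $W$, and $e\geq\kappa/d$ on $\cS_m$. The first term on the right is $O(2^{-k})$ before time $\theta_k$. Since $u(X_{\theta_k})\leq C2^k$, optional stopping gives the upper bound.

Now let $m\in I_k$. By (ii), the chain reaches $W$ before time $\theta_k$ with probability at least $c$. From $y\in W$, run it until the first time $\sigma$ at which $||X|-m|\geq\eps R_k$, where $\eps<1/8$. Lemma \ref{oned} gives $\Exp_y\sigma\leq C\eps^2R_k^2$ for large $k$, with $C$ independent of $\eps$. By (\ref{tanaka}),
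\[ 4\eps R_k-C\leq\Exp_yu(X_\sigma)-u(y)\leq C\eps^2R_k+b^2\,\Exp_y\#\{t<\sigma:X_t\in W\}. \]
For a small constant $\eps$, the last expectation is thus at least $c2^k$. Every site of $W$ is joined to $\cS_m$ by a path of unit steps of positive, bounded length. The lower bound follows from (A1).
\end{proof}

\begin{proof}[Proof of existence and uniqueness in Proposition \ref{invprop}]
For $n\geq3$ let $G^{(n)}$ be the Green function of $X$ killed on leaving $B_n:=B(0,R_n)$. Fix $x_n\in L_{n-1}$ and put $\pi_n(y):=G^{(n)}(x_n,y)/G^{(n)}(x_n,0)$. Then $\pi_nP=\pi_n$ on $B_{n-2}$, so $\pi_n(y)\geq\kappa\pi_n(y')$ for neighbours $y,y'$ there. A subsequence therefore converges pointwise to a positive invariant measure $\pi$ with $\pi(0)=1$.

Let $\pi'$ be any invariant measure. On $B_n$ we have $\pi'=\iota G^{(n)}$, where
\begin{equation}\label{entrance}
\iota(x):=\sum_{z\notin B_n}\pi'(z)P(z,x)\qquad(x\in B_n)
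\end{equation}
vanishes unless $|x|\geq R_n-b$. A path from such an $x$ to $y\in B_{n-2}$ visits $L_{n-1}$. For $x'\in L_{n-1}$, Lemma \ref{onescale}(i) gives
\[ G^{(n)}(x',y)=\sum_{z\in L_{n-2}}Q(x',z)G^{(n)}(z,y)\asymp G^{(n)}(x_n,y). \]
Hence $\pi'\asymp\pi'(0)\pi_n$ on $B_{n-2}$, and so $\pi'\asymp\pi'(0)\pi$ everywhere. Apply this to the invariant measure $\pi'-a\pi$, where $a:=\inf(\pi'/\pi)$. By the choice of $a$, that measure must vanish at $0$, and hence everywhere.
\end{proof}

Define the resistances
\[ \rho_k:=\sum_{m\in I_k}\frac1{w(m)},\qquad H_{i,j}:=\sum_{k=i}^j\rho_k\quad(0\leq i\leq j). \]
The next lemma completes the proof of Proposition \ref{invprop}. It also shows that the level chain obeys the series law up to constants, although it need not be reversible.

\begin{lm}\label{series}
For $m,m'\in I_k\cup I_{k+1}$ we have $w(m)\asymp w(m')$. Consequently $\rho_k\asymp\rho_{k+1}$, and $w(m)\asymp2^k/\rho_k$ for $m\in I_k$. Moreover, let $0\leq i<j$.
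\begin{itemize}
\item[(i)] From any site of $L_i$, the level chain reaches $L_j$ before returning to $L_i$ with probability $\asymp\rho_i/H_{i,j}$.
\item[(ii)] From any site of $L_j$, it reaches $L_i$ before returning to $L_j$ with probability $\asymp\rho_j/H_{i,j}$.
\end{itemize}
\end{lm}

\begin{proof}
Fix a large $n$, with $n\geq j+2$. Collapse the complement of $B_n$ to a point $\partial$, from which the chain jumps with law proportional to the function $\iota$ of (\ref{entrance}), taken with $\pi'=\pi$. This finite chain is irreducible, and $\pi$, extended by $\pi(\partial):=\sum_x\iota(x)$, is invariant for it. Regard $\{\partial\}$ as the top level $L_n$, from which the level chain moves to $L_{n-1}$. We keep the notation $Q$. The probabilities in (i) and (ii) are unchanged.

Let $\nu$ be a nonzero invariant measure for $Q$. By telescoping, the measure
\[ y\mapsto\sum_{k=0}^n\sum_{x\in L_k}\nu(x)\,\Exp_x\#\{t<\theta_k:X_t=y\} \]
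is invariant for the collapsed chain. Scale $\nu$ so that this measure equals $\pi$. Put $F(x,y):=\nu(x)Q(x,y)$. Invariance of $\nu$ gives
\[ c_k:=F(L_k\times L_{k+1})=F(L_{k+1}\times L_k)\qquad(0\leq k<n). \]
By Lemma \ref{onescale}(ii), $\nu(L_k)\asymp c_k\asymp\nu(L_{k+1})$. By Lemma \ref{onescale}(iii), $w(m)\asymp2^k\nu(L_k)$ for $m\in I_k$ and $k\leq n-2$; for $m=0$ the lower bound comes from the visit at time $0$. Since $n$ is arbitrary, the first assertions follow. Also
\begin{equation}\label{cond}
c_k\asymp\nu(L_k)\asymp1/\rho_k\qquad(k\leq n-2).
\end{equation}

Use the inner product and norm of $\ell^2(\nu)$, and let
\[ \cD(u):=\langle u,(I-Q)u\rangle=\tfrac12\sum_{x,y}F(x,y)(u(x)-u(y))^2\leq2\|u\|^2 . \]
Let $\bar u$ be obtained from $u$ by averaging against $\nu$ on each level. For fixed $x_0\in L_k$, Lemma \ref{onescale}(i) gives
\begin{align*}
\sum_{x\in L_k}\sum_yF(x,y)(u(x)-u(y))^2&\geq c\sum_yQ(x_0,y)\sum_{x\in L_k}\nu(x)(u(x)-u(y))^2\\
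&\geq c\sum_{x\in L_k}\nu(x)(u(x)-\bar u(x))^2 .
\end{align*}
Summing over $k$, we get
\begin{equation}\label{poin}
\|u-\bar u\|^2\leq C\cD(u),\qquad\cD(\bar u)\leq2\cD(u)+2\cD(u-\bar u)\leq C\cD(u).
\end{equation}

Next let $\varphi$ be constant on each level, with value $\varphi_k$ on $L_k$. Invariance of $\nu$ gives
\[ \langle\varphi,(I-Q)u\rangle=\sum_kc_k(\varphi_{k+1}-\varphi_k)(\bar u_{k+1}-\bar u_k)+\sum_{x,y}F(x,y)(\varphi(y)-\varphi(x))(u-\bar u)(y). \]
Since $\cD(\varphi)=\sum_kc_k(\varphi_{k+1}-\varphi_k)^2$, the Cauchy--Schwarz inequality and (\ref{poin}) yield
\begin{equation}\label{sector}
|\langle\varphi,(I-Q)u\rangle|\leq C\,\cD(\varphi)^{1/2}\cD(u)^{1/2}.
\end{equation}
This is a sector inequality, and we use it to compare capacities in the manner of \cite{gl}.

Let $h(x):=\Pr_x[T_j<T_i]$ for the collapsed chain. Among functions constant on levels, equal to $0$ on levels up to $i$ and to $1$ on levels from $j$ onwards, let $\varphi$ minimize $\cD$. By (\ref{cond}),
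\[ \cD(\varphi)=\Big(\sum_{i\leq k<j}c_k^{-1}\Big)^{-1}\asymp1/H_{i,j}. \]
The function $\bar h$ is a competitor, so $\cD(\varphi)\leq C\cD(h)$ by (\ref{poin}). On the other hand, $(I-Q)h$ vanishes off $L_i\cup L_j$, and $h=\varphi$ on $L_i\cup L_j$. Hence $\cD(h)=\langle\varphi,(I-Q)h\rangle$, and (\ref{sector}) gives $\cD(h)\leq C\cD(\varphi)$. Using also $\langle1,(I-Q)h\rangle=0$, we conclude that
\[ \sum_{x\in L_i}\nu(x)Qh(x)=\sum_{x\in L_j}\nu(x)Q(1-h)(x)=\cD(h)\asymp1/H_{i,j}. \]
By Lemma \ref{onescale}(i), $Qh$ varies by at most a constant factor over $L_i$, and so does $Q(1-h)$ over $L_j$. These are the probabilities in (i) and (ii), so (\ref{cond}) finishes the proof.
\end{proof}

Since $\rho_k\asymp\rho_{k+1}$, changing an index of $H_{i,j}$ by one changes its value by a bounded factor. We use this without further comment. For $0\leq j,k\leq q$ define the symmetric kernel
\[ g_q(k,j):=H_{0,k\wedge j}H_{k\vee j,q}/H_{0,q}. \]

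\begin{lm}\label{green}
Let $1\leq j,k\leq q-1$, $x\in A_k$ and $m\in I_j$. Then
\begin{gather}
\Pr_x[T_q<T_0]\asymp H_{0,k}/H_{0,q},\qquad\Pr_x[T_0<T_q]\asymp H_{k,q}/H_{0,q},\label{ruin}\\
\Exp_x\#\{t<T_0\wedge T_q:X_t\in\cS_m\}\asymp w(m)g_q(k,j),\label{greeneq}
\end{gather}
and (\ref{greeneq}) holds whether or not $t=0$ is counted. Also, for $q\geq1$,
\begin{equation}\label{height}
\Pr[T_q<\eta]\asymp1/H_{0,q}.
\end{equation}
The same estimates hold for $Y$, with $\{m\}$, $I_k$ and $\{R_k\}$ in place of $\cS_m$, $A_k$ and $L_k$ for $k\geq1$.
\end{lm}

\begin{proof}
First let $x\in L_k$, and take any $i<k<l$. Let $N$ count the visits of the level chain to $L_k$ before it reaches $L_i\cup L_l$. Decomposing at the last such visit and using Lemma \ref{series},
\[ \Pr_x[T_l<T_i]\asymp\frac{\rho_k\Exp_xN}{H_{k,l}},\qquad\Pr_x[T_i<T_l]\asymp\frac{\rho_k\Exp_xN}{H_{i,k}} . \]
These probabilities sum to one, and $H_{i,k}+H_{k,l}\asymp H_{i,l}$. Therefore
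\[ \Exp_xN\asymp\frac{H_{i,k}H_{k,l}}{\rho_kH_{i,l}},\qquad\Pr_x[T_l<T_i]\asymp\frac{H_{i,k}}{H_{i,l}},\qquad\Pr_x[T_i<T_l]\asymp\frac{H_{k,l}}{H_{i,l}} . \]
This gives (\ref{ruin}). It also shows that $L_j$ is reached before $L_0\cup L_q$ with probability $\asymp H_{0,k}/H_{0,j}$ if $k\leq j$, and $\asymp H_{k,q}/H_{j,q}$ if $k\geq j$. So the expected number of visits of the level chain to $L_j$ before $L_0\cup L_q$ is $\asymp g_q(k,j)/\rho_j$. Visits of $X$ to $\cS_m$ occur only during level steps from $L_{j-1}$, $L_j$ or $L_{j+1}$. Thus (\ref{greeneq}) follows from Lemma \ref{onescale}(iii) and $2^j/\rho_j\asymp w(m)$.

For general $x\in A_k$, the lower bounds follow because $\Pr_x[T_k<\theta_k]\geq c$. The upper bounds follow by stopping at $\theta_k$. In (\ref{greeneq}), the visits before that time contribute nothing unless $|j-k|\leq1$, and then at most $C2^k$. This is at most $Cw(m)g_q(k,j)$, since $g_q(j,j)\geq\rho_j/2$.

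From the origin, $X_1\in A_1$ with probability at least $\kappa$, and otherwise $X_1=0$. So (\ref{height}) follows from (\ref{ruin}) and $H_{0,1}\asymp1$, or from (A1) if $q=1$.

For $Y$, with $R:=R_q$, the first probability in (\ref{ruin}) equals $s(x)/s(R)$, and the Green function equals
\begin{equation}\label{bdgreen}
(w(m-1)+w(m))\,s(x\wedge m)\,\big(s(R)-s(x\vee m)\big)/s(R).
\end{equation}
For $x\in I_k$ we have $s(x)\asymp H_{0,k}$ and $s(R)-s(x)\asymp H_{k,q}$. Omitting $t=0$ costs only a constant factor, because $Y$ steps up and back with probability at least $c$.
\end{proof}

The last lemma passes from moments to tails. The argument is a known one; cf.\ \cite{ams}. Write $\|Z\|_p:=(\Exp Z^p)^{1/p}$.

\begin{lm}\label{taillem}
Let $Z,Z'\geq0$ have finite moments, and let $a\geq1$. Suppose that $\|Z\|_p\leq a\|Z'\|_p$ and $\|Z'\|_{2p}\leq a\|Z'\|_p$ for all $p\in\N$. Then $\Pr[Z>u]\leq4a^2\,\Pr[Z'>u/(8a^3)]$ for all $u\geq0$.
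\end{lm}

\begin{proof}
We may assume that $Z'$ is not a.s.\ zero. The Paley--Zygmund inequality for $(Z')^p$ gives $\Pr[Z'>\|Z'\|_p/2]\geq(4a^2)^{-p}$. With $u_p:=4a^3\|Z'\|_p$, Markov's inequality gives $\Pr[Z>u_p]\leq(4a^2)^{-p}$. If $u\geq u_p$ for all $p$, then $\Pr[Z>u]=0$. Otherwise take the least $p$ with $u<u_p$. Then $\Pr[Z>u]\leq(4a^2)^{1-p}$, while $\Pr[Z'>u/(8a^3)]\geq(4a^2)^{-p}$.
\end{proof}

\subsection{Proofs of the results on recurrence}

\begin{proof}[Proof of Theorem \ref{recthm}]
We have $\{M\geq R_q\}=\{T_q<\eta\}$ and $s(R_q)\asymp H_{0,q}$. So (\ref{height}) gives the estimate for $n=R_q$. Monotonicity and $s(2n)\asymp s(n)$ extend it to all $n$. By (A1) the chain a.s.\ leaves every finite set, so $\Pr[\eta=\infty]=\lim_n\Pr[M\geq n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avthm}]
The length $|J_i|$ is of order $i^2$. Let $\psi_i$ be the continuous function equal to $0$ on the left of $J_i$, equal to $1$ on its right, and linear on $J_i$. Put
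\[ W_i:=\frac1{|J_i|}\sum_{|x|\in J_i}\pi(x)\mu_2(x)\asymp w(i^3), \]
and
\[ a_i:=\sum_{|x|\in J_i}\pi(x)\mu_1(x)\psi_i(|x|),\qquad a_i':=\sum_{|x|\in J_i}\pi(x)\mu_1(x)(1-\psi_i(|x|)). \]
Both $a_i$ and $a'_i$ are $O(W_i/i)$.

The function $u_i(x):=\int_0^{|x|}(\psi_i-\psi_{i+1})$ is constant outside a finite set, so $\sum_x\pi(x)\cL u_i(x)=0$. The second-order Taylor expansion of $\cL u_i(x)$ in the radial variable is exact unless $|x|$ is within $b$ of an endpoint of $J_i$ or $J_{i+1}$. The exceptional sites have $\pi$-mass $O(W_i)$, and the error at each is $O(i^{-2})$. Hence
\[ W_{i+1}-W_i=2a_i+2a'_{i+1}+O(i^{-2}W_i). \]
It follows that $W_{i+1}/W_i=1+O(1/i)$, and then that
\[ \log\frac{W_{i+1}}{W_i}=\frac{2a_i}{W_i}+\frac{2a'_{i+1}}{W_{i+1}}+O(i^{-2}). \]
Summing gives $\log W_n=\sum_{i\leq n}2(a_i+a_i')/W_i+O(1)$. Finally, $r(x)$ is bounded, and $|J_i|/|x|=3/i+O(i^{-2})$ for $|x|\in J_i$. So
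\[ \frac{2(a_i+a_i')}{W_i}=-\int_{J_i}\frac{\bar r(a)}a\,{\rm d}a+O(i^{-2}), \]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We build a reversible chain whose resistance is concentrated in layers that are not spherical.

For $k\geq0$ let $\beta_k:=\min\{\phi(\re^{k-3}),k+1\}$. Choose increasing integers $k_j\geq2j$ with $\beta_{\lfloor k_j/2\rfloor}\geq2^j$, and define $a_k$ by $1/a_k:=\sum_{j\geq1}2^{-|k-k_j|}$. Then $1/2\leq a_{k+1}/a_k\leq2$ and
\[ \sum_k\frac1{a_k}=\infty,\qquad\sum_k\frac1{a_k\beta_k}\leq\sum_j\big(3\cdot2^{-j}+2\cdot2^{-k_j/2}\big)<\infty . \]
Let $\psi:\R\to\R$ be continuous, equal to $\log a_k$ on $[k,k+\frac14]$ and to $\log(a_k\beta_k)$ on $[k+\frac12,k+\frac34]$, linear in between, and constant on $(-\infty,0]$. For $x\neq0$, with first coordinate $x_1$, put
\[ v(x):=\log|x|+x_1/|x|,\qquad U(x):=|x|^{2-d}\re^{\psi(v(x))}, \]
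and let $U(0):=1$. Give the nearest-neighbour edge $\{x,y\}$ conductance $U(x)+U(y)$.

We have $|\nabla v(x)|\leq2/|x|$, and $|\psi'|\leq4\log(2\beta_k)$ on $[k,k+1]$. So the increments of $\log U$ from $x$ to its neighbours are bounded, and are $O(\phi(|x|)/(1+|x|))$. This gives (A1) and the drift bound, and shows that the reversible measure is comparable to $U$.

Consider the function that rises from $0$ to $1$, linearly in $v$, across $\{k\leq v\leq k+\frac14\}$. Its Dirichlet energy is $O(a_k)$. For large $k$ these functions have gradients on disjoint sets of edges. Since $\sum_k1/a_k=\infty$, Dirichlet's principle shows that the resistance to infinity is infinite. So the chain is recurrent, and its invariant measure is unique up to a factor.

For large $n$ choose $k$ with $[k+\frac12,k+\frac34]\subseteq\log n+[-0.7,0.7]$. Every lattice line in the second coordinate direction that meets $B(0,n)$ also meets $\cS_n$. Hence at least $cn^{d-1}$ sites of $\cS_n$ have $v\in[k+\frac12,k+\frac34]$, and $w(n)$ is at least a constant times $na_k\beta_k$. As $|\log n-k|\leq2$, we get $\sum_n1/w(n)<\infty$.
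\end{proof}

\subsection{Proofs of the results on excursion sums}

\begin{proof}[Proof of Theorem \ref{compthm}]
Fix $q\geq2$. Let $f_q(x):=f(\lfloor|x|\rfloor)$ on $A_1\cup\dots\cup A_{q-1}$, and $f_q:=0$ elsewhere. We use two random variables:
\begin{itemize}
\item $U_q$ has the law of $\sum_{0<t<T_q}f_q(X_t)$ under $\Pr[\,\cdot\mid T_q<\eta]$;
\item $D_{q,x}$, for nonzero $x\in A_{q-2}\cup A_{q-1}$, has the law of $\sum_{0\leq t<T_0}f_q(X_t)$ under $\Pr_x[\,\cdot\mid T_0<T_q]$.
\end{itemize}
Define $\tilde U_q$ and $\tilde D_{q,x}$ in the same way from $Y$.

\medskip\noindent\emph{Step 1: moments.} Put $F_j:=\sum_{m\in I_j}f(m)w(m)$ and, for $p\in\N$,
\[ \Lambda_p:=\frac{p!}{H_{0,q}}\sum_{1\leq j_1,\ldots,j_p<q}H_{j_1,q}\,H_{0,j_p}\prod_{i=1}^pF_{j_i}\prod_{i=1}^{p-1}g_q(j_i,j_{i+1}). \]
We claim that
\begin{equation}\label{moments}
\|U_q\|_p\asymp\|\tilde U_q\|_p\asymp\Lambda_p^{1/p},\qquad\|D_{q,x}\|_p\leq C\Lambda_p^{1/p},\qquad\|\tilde D_{q,x}\|_p\leq C\Lambda_p^{1/p}.
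\end{equation}
We follow Kac's moment method. For nonnegative numbers $z_t$,
\[ p!\sum_{t_1<\dots<t_p}z_{t_1}\cdots z_{t_p}\leq\Big(\sum_tz_t\Big)^p\leq p!\sum_{t_1\leq\dots\leq t_p}z_{t_1}\cdots z_{t_p}. \]
Let $G$ be the Green function of $X$ killed at $T_0\wedge T_q$. Take $z_t=f_q(X_t)$ before that time, and let $E$ be either $\{T_q<T_0\}$ or $\{T_0<T_q\}$. By the Markov property, the $\Pr_x$-expectation on $E$ of the last sum is
\[ \sum_{y_1,\ldots,y_p}G(x,y_1)f_q(y_1)G(y_1,y_2)\cdots G(y_{p-1},y_p)f_q(y_p)\Pr_{y_p}[E]. \]
The strictly ordered sum has the same expression, with time $0$ omitted from each $G(y_i,y_{i+1})$. Sum over $y_p,\ldots,y_1$ in turn, using Lemma \ref{green}. For $x\in A_k$, both expressions are within a factor $C^p$ of
\[ \sum_{j_1,\ldots,j_p}g_q(k,j_1)F_{j_1}g_q(j_1,j_2)\cdots F_{j_p}\,e(j_p), \]
where $e(j)$ is $H_{0,j}/H_{0,q}$ for the first choice of $E$, and $H_{j,q}/H_{0,q}$ for the second.

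For $U_q$, start from $X_1\in A_1$, use $g_q(1,j)\asymp H_{j,q}/H_{0,q}$, and divide by (\ref{height}). This gives $\Lambda_p$. For $D_{q,x}$, use $g_q(k,j)\asymp H_{0,j}\rho_q/H_{0,q}$ and divide by $\Pr_x[T_0<T_q]\asymp\rho_q/H_{0,q}$. This gives $\Lambda_p$ again, on reversing the order of the indices. Lemma \ref{green} also holds for $Y$, so (\ref{moments}) is proved.

\medskip\noindent\emph{Step 2: conditional tails.} Given $\tilde T_q<\tilde\eta$, the process $(Y_t)_{1\leq t\leq\tilde T_q}$ is a nearest-neighbour Markov chain that passes through every state of $\{1,\ldots,R_q\}$. So the sum accumulated by this chain from any starting state is stochastically at most $\tilde U_q$. Stopping at the first term that takes the sum above $u$, we get
\begin{equation}\label{nbu}
\Pr[\tilde U_q>u+v]\leq\Pr[\tilde U_q>u]\,\Pr[\tilde U_q>v]\qquad(u,v\geq0).
\end{equation}
With $a:=\re\|\tilde U_q\|_p$, Markov's inequality and (\ref{nbu}) give $\Pr[\tilde U_q>ja]\leq\re^{-jp}$. Hence
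\[ \Exp\tilde U_q^{2p}\leq a^{2p}\sum_{j\geq0}(j+1)^{2p}\re^{-jp}\leq a^{2p}\Big(\sum_{j\geq0}(j+1)^2\re^{-j}\Big)^p. \]
Thus $\|\tilde U_q\|_{2p}\leq C\|\tilde U_q\|_p$, and by (\ref{moments}) the same holds for $U_q$. Lemma \ref{taillem} now gives
\begin{equation}\label{condtails}
\Pr[Z>u]\leq C\,\Pr[Z'>u/C]\quad\text{for }Z\in\{U_q,D_{q,x},\tilde U_q,\tilde D_{q,x}\},\ Z'\in\{U_q,\tilde U_q\}.
\end{equation}

\medskip\noindent\emph{Step 3: summation over heights.} The events $E_n:=\{T_n<\eta<T_{n+1}\}$, $n\geq0$, partition $\{\eta<\infty\}$. Put $\lambda_q:=\rho_q/H_{0,q}^2$. By the Markov property at $T_q$ and Lemma \ref{green},
\begin{equation}\label{lowerE}
\Pr[\xi_f>u,E_q]\geq\Pr[T_q<\eta]\,\Pr[U_q>u]\min_{x\in L_q}\Pr_x[T_0<T_{q+1}]\geq c\lambda_q\Pr[U_q>u].
\end{equation}

For an upper bound, let $n\geq1$ and $q:=n+2$. On $E_n$ the excursion stays in $A_0\cup\dots\cup A_{q-1}$, so $\xi_f$ is a sum of values of $f_q$. Write it as $\xi'+\xi''$, where $\xi'$ collects the times before $T_n$. From $L_n$, the chain reaches $L_q$ before $0$ with probability at least $c$, and $0$ before $L_q$ with probability at most $C\rho_q/H_{0,q}$. Therefore
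\begin{align*}
\Pr[\xi'>u/2,E_n]&\leq\frac{C\rho_q}{H_{0,q}}\Pr[\xi'>u/2,T_n<\eta]\\
&\leq\frac{C\rho_q}{H_{0,q}}\Pr[\xi'>u/2,T_q<\eta]\leq C\lambda_q\Pr[U_q>u/2],
\end{align*}
and
\[ \Pr[\xi''>u/2,E_n]\leq\Pr[T_n<\eta]\max_{x\in L_n}\Pr_x[T_0<T_q]\,\Pr[D_{q,x}>u/2]\leq C\lambda_q\max_x\Pr[D_{q,x}>u/2]. \]
For $n=0$ the second bound applies to the whole of $\xi_f$, by the Markov property at time $1$. With (\ref{condtails}) and (\ref{lowerE}) we obtain
\[ c\sum_{q\geq2}\lambda_q\Pr[U_q>u]\leq\Pr[\xi_f>u,\eta<\infty]\leq C\sum_{q\geq2}\lambda_q\Pr[U_q>u/C]. \]
The same holds for $Y$, with $\tilde U_q$ and the same $\lambda_q$. By (\ref{condtails}), the first assertion of the theorem follows.

Finally, $T_q$ is finite and tends to infinity, a.s. By bounded convergence,
\[ \Pr[\xi_f>u,\eta=\infty]=\lim_{q\to\infty}\Pr[T_q<\eta]\,\Pr[U_q>u], \]
and likewise for $Y$. The second assertion follows from (\ref{height}) and (\ref{condtails}).
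\end{proof}

\begin{proof}[Proof of Corollary \ref{momcor}]
By Theorem \ref{compthm} it suffices to treat $Y$. The event $\{\tilde M=n\}$ has probability $1/s(n)-1/s(n+1)$. Condition on it, and split $\tilde\xi_f$ at the first visit to $n$. By (\ref{bdgreen}) and the Doob transform, the second part has mean
\[ e_n:=\sum_{m=1}^nf(m)(w(m-1)+w(m))s(m)\Big(1-\frac{s(m)}{s(n+1)}\Big). \]
The mean of the first part is the same sum with $s(n)$ in place of $s(n+1)$, and so is smaller. Each part satisfies (\ref{nbu}), since the corresponding conditioned chain passes through all of its states. Thus $\Pr[\tilde\xi_f>ve_n\mid\tilde M=n]\leq C\re^{-cv}$. The Paley--Zygmund inequality then gives $\Pr[\tilde\xi_f\geq e_n/2\mid\tilde M=n]\geq c$. Hence the conditional moment of order $\beta$ is comparable to $e_n^\beta$.
\end{proof}

\subsection{Proofs of the results on path integrals and the centre of mass}

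For $\alpha\geq0$ let $Z_q^{(\alpha)}:=\sum_{t<T_q}|X_t|^\alpha$, with the convention that $Z_q^{(0)}=T_q$.

\begin{lm}\label{upperlem}
If (\ref{onesided}) holds for some $r\in\R$, then $Z_q^{(\alpha)}\leq2^{\gamma(\alpha)q+o(q)}$, a.s.
\end{lm}

\begin{proof}
The number of excursions begun before $T_q$ has mean $1/\Pr[T_q<\eta]\asymp H_{0,q}$. By Wald's identity and (\ref{greeneq}), applied with $q+1$ in place of $q$,
\[ \Exp Z_q^{(\alpha)}\leq C\sum_{j=0}^q2^{(\alpha+2)j}\frac{H_{j,q}}{\rho_j}=C\sum_{0\leq j\leq l\leq q}2^{(\alpha+2)j}\frac{\rho_l}{\rho_j}. \]
By (\ref{onesided}), $\rho_l/\rho_j\leq2^{(1+r)(l-j)+o(q)}$ uniformly in this range. So $\Exp Z_q^{(\alpha)}\leq2^{\gamma(\alpha)q+o(q)}$. Now apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sthm}]
The hypothesis implies (\ref{onesided}). We show that the bound of Lemma \ref{upperlem} is attained for each $\alpha\geq0$. Fix $\eps\in(0,1)$.

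By (\ref{kolm}), given the past at time $T_k$, with probability at least $1/2$ the chain stays within $R_k/4$ of $X_{T_k}$ for $c4^k$ steps. The probability that this fails for all $k\in[(1-\eps)q,q)$ is summable in $q$. So $Z_q^{(\alpha)}\geq c\,2^{(\alpha+2)(1-\eps)q}$ eventually, a.s.

Next suppose $r>-1$. Each excursion that leaves the origin contributes at least $1$ to the sum, and reaches $L_q$ with probability at most $C/\rho_q=2^{-(1+r)q+o(q)}$. The probability that one of the first $\lceil2^{(1+r)(1-\eps)q}\rceil$ such excursions reaches $L_q$ is therefore summable. So $Z_q^{(\alpha)}\geq2^{(1+r)(1-\eps)q}$ eventually, a.s.

Thus $Z_q^{(\alpha)}=2^{\gamma(\alpha)q+o(q)}$ a.s., and in particular $T_q=2^{\gamma(0)q+o(q)}$. Both assertions follow by monotonicity for $T_q\leq t<T_{q+1}$.
\end{proof}

To rule out cancellation in $S_t$, we show that the law of $S_{T_q}$ is spread out over distances of order $R_q^3$, even when the exit point is known.

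\begin{lm}\label{fourier}
There is a constant $c_0>0$ such that, for $q\geq1$ and $\omega\in\R^d$ with $|\omega|\leq c_0/R_q$,
\[ \Exp\big|\Exp[\re^{\ri\omega\cdot S_{T_q}}\mid X_{T_q}]\big|\leq C\exp(-cR_q|\omega|^{1/3}). \]
\end{lm}

\begin{proof}
Assume $\omega\neq0$ and put $\ell:=|\omega|^{-1/3}$. Let $T$ be the exit time from $B:=B(0,R_q)$. For a complex function $g$ with $|g|\leq1$, define
\[ u(x):=\Exp_x[\re^{\ri\omega\cdot S_T}g(X_T)]. \]
It suffices to bound $|u(0)|$ uniformly in $g$. The process $N_t:=\re^{\ri\omega\cdot S_t}u(X_t)$ is a bounded martingale up to time $T$. The constant $c_0$ will be chosen last, and small enough for all intervals below to meet the length requirement of Lemma \ref{oned}.

\medskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{contract}
|u(x)|\leq(1-c)\max_{B(x,\ell)}|u|\qquad\text{if }|\omega\cdot x|\geq|\omega|\ell\text{ and }B(x,\ell)\subseteq B.
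\end{equation}
Multiplying $u$ by a constant, we may assume that the maximum is $1$ and that $u(x)=1-\zeta\in[0,1]$. We must bound $\zeta$ from below.

Let $\delta\leq1/16$ be a constant, to be fixed shortly, and put $a:=(\delta/|\omega\cdot x|)^{1/2}$. Then
\[ (\delta/c_0)^{1/2}\leq a\leq\ell/4\leq|x|/4 . \]
On $B(x,a)$ the function $y\mapsto\omega\cdot y$ has constant sign, and modulus between $\delta/(2a^2)$ and $2\delta/a^2$. Write $\sigma(v)$ for the exit time from $B(x,va)$. Every stopping time $\tau\leq\sigma(1)$ has $|N_\tau|\leq1$ and $\Exp_xN_\tau=1-\zeta$, and so
\begin{equation}\label{near}
\Exp_x|N_\tau-1|^2\leq2\zeta,\qquad\frac{\delta\tau}{2a^2}\leq|\omega\cdot S_\tau|\leq\frac{2\delta\tau}{a^2}.
\end{equation}

Let $\eps\leq\eps_0$. By Lemma \ref{oned} for one coordinate of $X$, we have $\Exp_y\sigma(2\eps)\leq C\eps^2a^2$, and hence $\Exp_y|\omega\cdot S_{\sigma(2\eps)}|\leq C\eps^2\delta$. The function $h(y):=\Exp_y|u(X_{\sigma(2\eps)})-1|$ is nonnegative and is harmonic in $B(x,2\eps a)$. By (\ref{near}), $h(x)\leq\sqrt{2\zeta}+C\eps^2\delta$. Lemma \ref{harnack} therefore gives
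\begin{equation}\label{flat}
|u(y)-1|\leq h(y)+C\eps^2\delta\leq C_1(\sqrt\zeta+\eps^2\delta)\qquad\text{for }y\in B(x,\eps a),
\end{equation}
with $C_1$ independent of $\eps$ and $\delta$.

By (\ref{kolm}), $\Pr_x[\sigma(1/2)\geq c_1a^2]\geq1/2$, with $c_1$ also independent of $\eps$ and $\delta$. Fix $\eps$ so that $C_1\eps^2\leq c_1/8$. Let $\tau$ be the first time after $\sigma(1/2)$ at which $X$ enters $B(x,\eps a)$ or leaves $B(x,a)$. By Lemma \ref{oned} for $|X-x|$, the first alternative has conditional probability at least $c$, given the past at time $\sigma(1/2)$. Also $\Exp_x\tau\leq\Exp_x\sigma(1)\leq Ca^2$. So there are $c_2,C_2$, independent of $\delta$, such that the event
\[ E:=\{X_\tau\in B(x,\eps a),\ c_1a^2\leq\tau\leq C_2a^2\} \]
has probability at least $c_2$.

Now fix $\delta:=\min\{1/16,1/(2C_2)\}$. On $E$ we have $c_1\delta/2\leq|\omega\cdot S_\tau|\leq1$, so by (\ref{flat}),
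\[ |N_\tau-1|\geq|\re^{\ri\omega\cdot S_\tau}-1|-|u(X_\tau)-1|\geq c_1\delta/8-C_1\sqrt\zeta . \]
By (\ref{near}), either $C_1\sqrt\zeta\geq c_1\delta/16$ or $2\zeta\geq c_2(c_1\delta/16)^2$. This proves (\ref{contract}).

\medskip\noindent\emph{Step 2.} Let $D\geq1$, and suppose that $|x|\geq2D\ell$ and $B(x,3D\ell)\subseteq B$. Let $\tau$ now be the first time at which $|\omega\cdot X|\geq|\omega|\ell$ or $X\notin B(x,D\ell)$. Lemma \ref{oned} for $\omega\cdot X/|\omega|$, together with (\ref{kolm}), gives $\Exp_x|X_\tau-x|^2\leq C\ell^2$ with $C$ independent of $D$. Fix $D$ so large that $X_\tau\in B(x,D\ell)$ with probability at least $1/2$. On that event (\ref{contract}) applies at $X_\tau$. Since $|u(x)|\leq\Exp_x|u(X_\tau)|$,
\[ |u(x)|\leq(1-c)\max_{B(x,3D\ell)}|u| . \]
Let $u^*(v):=\max_{|y|\leq v}|u(y)|$. As $|u|$ is subharmonic in $B$, for $b\leq v<R_q$ this maximum is attained at some $y$ with $|y|>v-b$. Hence $u^*(v)\leq(1-c)u^*(v+3D\ell)$ whenever $3D\ell\leq v\leq R_q-3D\ell$. Iteration gives $|u(0)|\leq C\re^{-cR_q/\ell}$.
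\end{proof}

\begin{proof}[Proof of Theorem \ref{gthm}]
Esseen's inequality \cite{esseen} states that, for any random vector $Z$ in $\R^d$ and any $a>0$,
\[ \sup_y\Pr[|Z-y|\leq a]\leq C_d\,a^d\int_{|\omega|\leq1/a}|\Exp\re^{\ri\omega\cdot Z}|\,{\rm d}\omega . \]
Apply it conditionally on $X_{T_q}$, and write $R:=R_q$. Lemma \ref{fourier} gives
\begin{equation}\label{conc}
\Exp\Big[\sup_y\Pr\big[|S_{T_q}-y|\leq a\bigm|X_{T_q}\big]\Big]\leq C(a/R^3)^d\qquad\text{for }a\geq R/c_0 .
\end{equation}

Assume the hypothesis of (i), and fix $\eps\in(0,1)$. Let $V_q:=\sum_{T_q\leq t<T_{q+1}}|X_t|$. This is the length of the polygonal path through the points $S_t-S_{T_q}$, $T_q\leq t\leq T_{q+1}$. Since $\gamma(1)=3$, Lemma \ref{upperlem} shows that $V_q\leq R^{3+\eps/2}$ eventually, a.s. When this bound holds, the path is covered by at most $1+R^{3\eps/2}$ balls of radius $R^{3-\eps}$. Given $X_{T_q}$, the path is independent of $S_{T_q}$. So for large $q$, (\ref{conc}) with $a=2R^{3-\eps}$ gives
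\[ \Pr\Big[\min_{T_q\leq t\leq T_{q+1}}|S_t|\leq R^{3-\eps},\ V_q\leq R^{3+\eps/2}\Big]\leq CR^{3\eps/2-d\eps}\leq CR^{-\eps/2}, \]
where we used $d\geq2$. This bound is summable in $q$.

Hence, a.s., $|S_t|\geq2^{3q-o(q)}$ uniformly for $T_q\leq t\leq T_{q+1}$. For such $t$, Lemma \ref{upperlem} also gives $t\leq2^{\gamma(0)q+o(q)}$. Therefore
\[ \liminf_{t\to\infty}\frac{\log|G_t|}{\log t}\geq\frac3{\gamma(0)}-1=\chi(r), \]
which proves (i). For (ii), the matching upper bound follows from $|S_t|\leq\sum_{i<t}|X_i|$ and Theorem \ref{sthm}. In (iii), $\pi$ is finite and has a finite first moment, so the ergodic theorem applies.
\end{proof}

\section{Proofs for Section \ref{sec:appl}}\label{sec:proofs2}

\begin{proof}[Proof of Corollary \ref{localcor}]
On $J_i$, the function $\bar r$ is an average of values $r(x)$ with $|x|\in J_i$. Parts (ii) and (iii) thus follow from Theorem \ref{avthm}; for (iii), note that $\sum_i\delta(i^3)/i<\infty$.

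If $\limsup r(x)<r<2$, the same theorem shows that $m^rw(m)/(n^rw(n))$ is bounded for $1\leq m\leq n$. So Theorem \ref{gthm}(i) applies. If $\liminf r(x)>r>2$, then $w(m)=O(m^{-r})$, and Theorem \ref{gthm}(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tailcor}]
Here constants may depend on the chain and on $\alpha$. By Theorem \ref{compthm}, it suffices to consider $\tilde\xi_f$ with $f(m)=m^\alpha$. We have
\[ \Pr[\tilde M=n]=\frac1{w(n)s(n)s(n+1)}\asymp
\begin{cases}n^{-1-|1+r|}&\text{if }r\neq-1,\\ n^{-1}(\log(n+1))^{-2}&\text{if }r=-1.\end{cases} \]
Recall $e_n$ from the proof of Corollary \ref{momcor}. In each of the cases $r>-1$, $r=-1$ and $r<-1$, its $m$th term is at most $Cm^{\alpha+1}\log(2n/m)$, and is at least $cn^{\alpha+1}$ when $n/4\leq m\leq(n+1)/2$. So $e_n\asymp n^{\alpha+2}$.

Put $n_u:=u^{1/(\alpha+2)}$. The conditional tail bounds in the proof of Corollary \ref{momcor} give
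\[ c\sum_{n\geq Cn_u}\Pr[\tilde M=n]\leq\Pr[\tilde\xi_f>u,\tilde\eta<\infty]\leq C\sum_{n\geq1}\Pr[\tilde M=n]\exp\big(-c(n_u/n)^{\alpha+2}\big). \]
Both bounds are of order $n_u^{-|1+r|}$ if $r\neq-1$, and of order $1/\log u$ if $r=-1$.
\end{proof}

\end{document}
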